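# Optimal parallel token swapping on paths, and the slowest permutations of cycles

Claude

*Autonomous unpublished manuscript*

## Abstract

Tokens on the vertices of a graph must be moved to prescribed destinations. In each round, the tokens are swapped along the edges of a matching. We show that on a path with $n$ vertices the minimum number of rounds can be computed in $O(n\log n)$ time, and an optimal schedule can be found in polynomial time. The complexity of this problem, also known as height minimization for simple tangles, had been open for over three decades. For cycles we give a polynomial-time algorithm that uses at most one extra round. We also prove the conjecture of Li, Lu and Yang that, for $n\ge5$, only the two unit rotations of the $n$-cycle need $n-1$ rounds. All three results follow from a characterization of routing time by balanced markings.

## 1. Introduction

Let $\pi$ be a permutation of the vertices of a connected graph $G$. The token on vertex $j$ has destination $\pi(j)$. A *round* swaps the tokens across every edge of a matching. Following Alon, Chung and Graham [2], let $\mathrm{rt}(G,\pi)$ be the least number of rounds that brings every token to its destination. Computing it is called *routing via matchings* or *parallel token swapping*. We write OPT for this number, and $P_n$ and $C_n$ for the path and cycle on $n$ vertices.

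### Previous results

The problem is NP-hard in general [9], and even on subdivided stars [1].

**Paths.** Here the problem is equivalent to minimizing the height of a simple tangle. It arose in channel routing [13].

- Odd–even transposition sort uses at most $\mathrm{OPT}+1$ rounds (Sado and Igarashi [11]; Kawahara, Saitoh and Yoshinaka [9]).
- The known exact algorithms take at least exponential time. Firman et al. [6] obtained $O(n!\,1.619^n)$, and Baumann and Rutter [4] improved this to $O(n!\,1.325^n)$.
- Bansal, Günlük and Shapley [3] note that the question of NP-hardness on paths "has been open for over three decades".

**Cycles.**

- The best polynomial-time guarantees were $2\,\mathrm{OPT}$ for even $n$ and $2\,\mathrm{OPT}+1$ for odd $n$ [3].
- Li, Lu and Yang [10] proved that $\max_\pi\mathrm{rt}(C_n,\pi)=n-1$. They conjectured that for $n\ge5$ only the two rotations by one step attain this value, and verified this for $n<8$. He, Valentin, Yin and Yu [7] proved the conjecture for even $n$.

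### New results

**Theorem 1.** The number $\mathrm{rt}(P_n,\pi)$ can be computed in $O(n\log n)$ time. An optimal schedule can be constructed in a further $O(n\log n)$ time per round. This schedule also has the minimum possible number of swaps.

**Theorem 2.** There is a polynomial-time algorithm that routes any permutation of $C_n$ in at most $\mathrm{OPT}+1$ rounds. Its schedule is optimal whenever $\mathrm{OPT}<n/2$.

**Theorem 3.** For every $n\ge5$, every permutation of $C_n$ other than the two rotations by one step can be routed in at most $n-2$ rounds.

The exact complexity on cycles when $\mathrm{OPT}\ge n/2$ is not settled here.

### The method

We adapt the idea that Bereg, Holroyd, Nachmanson and Pupyrev [5] used to minimize the *corners* of a tangle. They observe that a permutation forces certain rectangles of crossings, which they call *recs*. They then replace the search for a drawing by the search for a *marking* under which every rec is *balanced*. To recover the drawing, they repair the marking locally, peel off a swap, and show that balance is preserved.

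We apply this scheme to *height*. Our recs are rectangles of crossings of arbitrary size. Our marking is a pair of monotone integer functions, which record where a schedule switches between the two phases of odd–even sort. After local repairs, we peel off a whole round. No theorem of [5] is needed.

## 2. Recs and balanced markings

Assume $n\ge3$, since smaller paths are trivial. To treat paths and cycles together we work on the infinite path $\mathbb Z$, in which *edge $i$* joins vertices $i$ and $i+1$. *Periodic* means invariant under translation by $n$. We write $[E]$ for the indicator of a condition $E$.

An *affine permutation* is a bijection $f:\mathbb Z\to\mathbb Z$ with
$$f(j+n)=f(j)+n,\qquad \sum_{j=1}^n(f(j)-j)=0.$$
Let $T(f)$ be the least number of periodic rounds that takes the token on each vertex $j$ to $f(j)$.

For edges $i,k$, define the rank counts familiar from the Bruhat order:
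$$p(i,k)=\#\{j\le i: f(j)>k\},\qquad q(i,k)=\#\{j>i:f(j)\le k\},\qquad d=p+q.$$
Increasing $k$ by one raises $q-p$ by one, and increasing $i$ by one lowers it by one. Also, $\sum_{i=1}^n(p(i,i)-q(i,i))$ is the total displacement over a period, which is zero. Hence $q(i,k)-p(i,k)=k-i$, and
$$d(i,k)=|i-k|+2\min\{p(i,k),q(i,k)\}.\tag{1}$$

Call $(i,k)$ a **rec** if $p(i,k)>0$ and $q(i,k)>0$. Each token counted by $p$ must cross each token counted by $q$, which gives a $p\times q$ rectangle of crossings. For fixed $i$, the pair $(i,k)$ is a rec exactly when
$$\min_{j>i}f(j)\le k<\max_{j\le i}f(j).\tag{2}$$
Every $f$ other than the identity has a rec of the form $(i,i)$.

A **marking** of *degree* $m$, where $m\equiv n\pmod 2$, is a pair of nondecreasing functions $\varphi,\psi:\mathbb Z\to\mathbb Z$ with
$$\varphi(x+n)=\varphi(x)+m,\qquad \psi(x+n)=\psi(x)+m.$$
Put $\varepsilon(k)=[\psi(k)\not\equiv k \pmod 2]$. This function is periodic. The *cost* of a rec is
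$$c(i,k)=d(i,k)+|\varphi(i)-\psi(k)|+\varepsilon(k).$$
By (1),
$$c(i,k)\equiv i+\varphi(i)\pmod 2.\tag{3}$$
The marking is **$h$-balanced** for $f$ if every rec has cost at most $h+1$.

**Theorem 4.** Let $h\ge0$. Then $T(f)\le h$ if and only if $f$ has an $h$-balanced marking. In that case there is a schedule of at most $h$ rounds that swaps only pairs of tokens that are out of order.

Sections 3 and 4 prove the two directions.

## 3. From a marking to a schedule

We use induction on $h$. Every rec has cost at least $2$. So if $h=0$ there are no recs, and $f$ is the identity.

Let $h\ge1$ and take an $h$-balanced marking. Call edge $i$ *critical* if some rec $(i,k)$ has cost $h+1$. Call each such $k$ a *witness* for $i$. A witness $k$ has two properties.

- **(a)** If $f(i+1)>k$, then $\varphi(i)<\varphi(i+1)$ and $\varphi(i)<\psi(k)$.
- **(b)** If $f(i)\le k$, then $\varphi(i-1)<\varphi(i)$ and $\psi(k)<\varphi(i)$.

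In case (a), $(i+1,k)$ is a rec with $d(i+1,k)=d(i,k)+1$. Balance forces $|\varphi(i+1)-\psi(k)|<|\varphi(i)-\psi(k)|$, and both conclusions follow because $\varphi$ is nondecreasing. Case (b) is the same, using the rec $(i-1,k)$.

**Repairs.** Call a critical edge $i$

- *raisable* if $\varphi(i)<\varphi(i+1)$ and every witness $k$ has $\psi(k)>\varphi(i)$;
- *lowerable* if $\varphi(i-1)<\varphi(i)$ and every witness $k$ has $\psi(k)<\varphi(i)$.

In the first case add $1$ to $\varphi$ on $i+n\mathbb Z$, and in the second case subtract $1$. Monotonicity is preserved. The recs $(i,k)$ of cost $h+1$ now have cost $h$. By (3), all other recs $(i,k)$ had cost at most $h-1$, so they now have cost at most $h$. Thus the edges in $i+n\mathbb Z$ stop being critical, and the costs at other edges do not change.

After at most $n$ repairs, no edge is raisable or lowerable. The following two claims then hold.

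**Claim 1.** Every witness $k$ for a critical edge $i$ satisfies $f(i+1)\le k<f(i)$.

*Proof.* Suppose $f(i+1)>k$. By (a), $\varphi(i)<\varphi(i+1)$ and $\varphi(i)<\psi(k)$. Let $k'$ be any witness for $i$. If $k'\ge k$, then $\psi(k')\ge\psi(k)>\varphi(i)$. If $k'<k$, then (a) applies to $k'$ and gives the same conclusion. So $i$ is raisable, a contradiction. Symmetrically, $f(i)\le k$ would make $i$ lowerable. ∎

**Claim 2.** The critical edges form a matching.

*Proof.* Suppose $i$ and $i+1$ are both critical. By (3), $\varphi(i)\ne\varphi(i+1)$, so $\varphi(i)<\varphi(i+1)$. Since $i$ is not raisable, it has a witness $k$ with $\psi(k)\le\varphi(i)$. Since $i+1$ is not lowerable, it has a witness $k'$ with $\psi(k')\ge\varphi(i+1)$. Monotonicity of $\psi$ gives $k<k'$. But Claim 1 gives $k'<f(i+1)\le k$. ∎

Now swap across all critical edges. This is a periodic round, and by Claim 1 every swapped pair is out of order.

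The counts $p(i,k)$ and $q(i,k)$ change only when $i$ is critical and $f(i+1)\le k<f(i)$. In that case both drop by one. So no new rec appears and no cost increases. By Claim 1, every cost equal to $h+1$ drops by two. The marking is therefore $(h-1)$-balanced for the remaining permutation, which completes the induction.

## 4. From a schedule to a marking

Suppose the periodic matchings $M_1,\dots,M_h$, some possibly empty, route $f$. The case $h=0$ is trivial, so assume $h\ge1$.

### Step 1: a distance inequality

We claim that
$$d(x_0,x_{h+1})\le\sum_{t=0}^{h}|x_{t+1}-x_t|\quad\text{whenever }x_t\notin M_t\text{ for all }1\le t\le h.\tag{4}$$
Let $A_t(x)$ be the set of tokens on vertices $\le x$ after $t$ rounds. Then
$$d(i,k)=|A_0(i)\triangle A_h(k)|,\qquad |A_t(x)\triangle A_t(y)|=|x-y|.$$
Moreover $A_{t-1}(x)=A_t(x)$ when $x\notin M_t$. The triangle inequality gives (4).

From now on we use only (4). The modified matchings below need not route $f$.

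### Step 2: normalizing the matchings

Enlarging a matching preserves (4).

Deleting from $M_t$ the edges of $M_{t-1}$ also preserves it. To see this, suppose a sequence has $x_t$ equal to a deleted edge. Then $x_{t-1}\ne x_t$. Move $x_t$ one step towards $x_{t-1}$. The new value lies outside the old $M_t$, and the right side of (4) does not increase.

Put $M_0=\emptyset$. For $t=1,\dots,h$ in turn, do the following periodically:

1. Delete from $M_t$ the edges of $M_{t-1}$.
2. Extend $M_t$ to a matching that is maximal among those disjoint from $M_{t-1}$.
3. Extend it further to a maximal matching.

Now (4) still holds, each $M_t$ is maximal, and

> $(*)$ every edge outside $M_{t-1}$ has an endpoint covered by $M_t\setminus M_{t-1}$.

### Step 3: threads of idle vertices

Call a vertex *idle at time $t$* if $M_t$ does not cover it. By maximality, two vertices idle at the same time are never adjacent.

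Let $v$ be idle at time $t\ge2$. Choose, periodically, a neighbour $u$ such that the edge $vu$ is not in $M_{t-1}$. By $(*)$, the other edge at $u$ belongs to $M_t\setminus M_{t-1}$. Hence $u$ is idle at time $t-1$. Call $u$ the *predecessor* of $v$. Distinct vertices have distinct predecessors, because $v$ is the neighbour of $u$ that is not matched to $u$ in $M_t$.

Trace each vertex idle at time $h$ back through its predecessors to time $1$. Call the resulting sequences *threads*. At each time the threads occupy distinct nonadjacent vertices. They move by one step at a time, so they keep their left-to-right order. There are $m\le n$ threads per period, and $m\equiv n\pmod2$.

Number the threads from left to right by consecutive integers. Let $\varphi_t(x)$ be the number assigned to the last thread on a vertex $\le x$ at time $t$. If there are no threads, let all $\varphi_t$ equal one constant. Set
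$$\varphi=\varphi_1,\qquad\psi=\varphi_h.$$
This is a marking of degree $m$.

At time $h$, each vertex $k$ either carries a thread or is covered by exactly one of the edges $k-1$ and $k$. So the parity of $\psi(k)-k+[k\in M_h]$ does not depend on $k$. By shifting the numbering, or the constant, we arrange that
$$\varepsilon(k)=[k\notin M_h].$$

At most one thread moves along a given edge in a given step. Hence $|\varphi_{t-1}(x)-\varphi_t(x)|\le1$ for all $x$. We also claim that
$$|x-y|+|\varphi_{t-1}(x)-\varphi_t(y)|\le1\quad\text{if }x\notin M_{t-1},\ y\notin M_t,\ |x-y|\le1.\tag{5}$$
The case $y=x$ was just shown. By left–right symmetry, it remains to treat $y=x+1$. If $\varphi_{t-1}(x)\ne\varphi_t(y)$, some thread makes one of two moves between times $t-1$ and $t$.

- It moves from vertex $x+1$ to vertex $x$. Then the other edge at $x+1$, which is edge $y$, lies in $M_t$.
- It moves from vertex $x+2$ to vertex $x+1$. Then $x+2$ is idle at time $t-1$. By maximality, edge $x$ lies in $M_{t-1}$.

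Both contradict the hypotheses, which proves (5).

### Step 4: every rec is balanced

Fix a rec $(i,k)$. Let $X_1=\{i\}$ if $i\notin M_1$, and $X_1=\{i-1,i+1\}$ otherwise. For $t\ge2$, let $X_t$ be the set of edges outside $M_t$ at distance at most one from $X_{t-1}$. Write $l_t=\min X_t$ and $r_t=\max X_t$.

A matching contains no two consecutive edges. So by induction, $X_t$ consists of all edges of $[l_t,r_t]$ outside $M_t$, and
$$l_h\le\dots\le l_1\le i\le r_1\le\dots\le r_h.$$

If $k\le l_h$, apply (4) to the monotone sequence $i,l_1,\dots,l_h,k$. This gives $d(i,k)\le|i-k|$, contradicting (1). Similarly $k\ge r_h$ is impossible. Thus $l_h<k<r_h$, and so $x_h=k+[k\in M_h]$ belongs to $X_h$.

Working backwards, choose $x_t\in X_t$ with consecutive terms differing by at most one. The endpoints of an edge of $M_t$ carry no thread at time $t$. Therefore $\varphi_1(x_1)=\varphi(i)$ and $\varphi_h(x_h)=\psi(k)$. By (4) and (5),
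$$d(i,k)+|\varphi(i)-\psi(k)|\le|i-x_1|+(h-1)+|x_h-k|\le h+1-\varepsilon(k).$$
This proves Theorem 4. ∎

For later use, note that the marking just constructed satisfies
$$0\le m\le n,\qquad |\varphi(x)-\psi(x)|\le h\ \text{ for all }x.\tag{6}$$

## 5. Two tools for finding markings

Let $\lfloor a\rfloor_k$ be the largest integer $\le a$ with the parity of $k$. Put $s(i,k)=h+1-d(i,k)$. The condition $c(i,k)\le h+1$ is equivalent to
$$\varphi(i)\le\lfloor\psi(k)\rfloor_k+s(i,k)\quad\text{and}\quad\psi(k)\le\lfloor\varphi(i)+s(i,k)\rfloor_k.\tag{7}$$
Each of these inequalities bounds one variable by a nondecreasing function of another.

Call a rec *tight* if $d(i,k)=h+1$. In an $h$-balanced marking, a tight rec satisfies
$$\varphi(i)=\psi(k)\equiv k\equiv i+h+1\pmod2.\tag{8}$$
We call this common value its *level*.

**Lemma 5 (collapsing).** Let $(\varphi,\psi)$ be $h$-balanced. Let $C\subset\mathbb Z$ contain no two consecutive integers and no level of a tight rec. Define $g:\mathbb Z\to\mathbb Z$ by $g(x_0)=x_0$ for one $x_0\notin C$, and
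$$g(x+1)-g(x)=[\,x\notin C\text{ and }x+1\notin C\,].$$
Then every rec has cost at most $h+1$ under $(g\circ\varphi,g\circ\psi)$.

*Proof.* The map $g$ is nondecreasing, does not increase distances, and preserves parity outside $C$. So the cost of $(i,k)$ does not increase if $\psi(k)\notin C$.

If $\psi(k)\in C$ and $\varphi(i)\ne\psi(k)$, the distance term drops by at least one. This pays for any change in $\varepsilon(k)$.

If $\varphi(i)=\psi(k)\in C$, the rec is not tight. Its new cost is at most $d(i,k)+1\le h+1$. ∎

## 6. Paths: proof of Theorem 1

Extend $\pi\in S_n$ to an affine permutation $f$ with $f(j)=\pi(j)$ for $1\le j\le n$. A schedule that swaps only out-of-order pairs never uses an edge in $n\mathbb Z$. So $T(f)=\mathrm{rt}(P_n,\pi)$ by Theorem 4. Such a schedule makes exactly one swap per inversion of $\pi$, which is the minimum possible.

By (2), every rec is a translate of one with $1\le i,k\le n-1$. Any two nondecreasing functions on $\{1,\dots,n-1\}$ extend to a marking of sufficiently large degree. We may therefore work with these $2n-2$ variables only. We call $i$ the *row* and $k$ the *column* of a rec.

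Assume $\pi$ is not the identity, and set
$$h=\max\{d(i,k):(i,k)\text{ a rec}\}-1.$$
No marking is $(h-1)$-balanced, while $\varphi=\psi=0$ is $(h+1)$-balanced. So $\mathrm{OPT}\in\{h,h+1\}$. We must decide whether an $h$-balanced marking exists.

### Pinning the tight rows and columns

Call a row or column *tight* if it contains a tight rec. By the choice of $h$, there is at least one tight rec.

Suppose an $h$-balanced marking exists. Choose one, $(\varphi^*,\psi^*)$, that minimizes the difference between the largest and smallest of its $2n-2$ values. Every integer $a$ between these extremes, inclusive, is the level of a tight rec. Otherwise Lemma 5 with $C=\{a\}$ would reduce the difference.

It follows that the first tight row and the first tight column both carry the smallest value. After adding an even constant, this value is $0$ or $1$, and (8) determines which. From one tight row to the next, $\varphi^*$ increases by $0$ or $1$, and again (8) determines which. The same holds for columns.

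We can thus compute the values at all tight rows and columns without knowing the marking. Call these values *pins*. No value of $(\varphi^*,\psi^*)$ exceeds the largest pin.

### The sweep

The following procedure resembles Dijkstra's algorithm. Compute the pins by the rule above. Give each variable an upper bound: its pin if it has one, and the largest pin otherwise. Repeat these steps until all variables are fixed.

1. Find an unfixed variable whose bound $a$ is least.
2. Fix the *leftmost* unfixed variable of the same function, $\varphi$ or $\psi$, to the value $a$.
3. Use this value in (7) to lower the bounds of the unfixed variables of the other function.

Finally, test whether the result is nondecreasing and $h$-balanced. Output $h$ if it is, and $h+1$ otherwise.

An output of $h$ is correct by Theorem 4. It remains to show that the test succeeds whenever $(\varphi^*,\psi^*)$ exists.

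First, every bound and every fixed value is at least the corresponding starred value. This holds initially. Step 2 preserves it because the starred functions are nondecreasing. Step 3 preserves it because the right sides of (7) are nondecreasing. Also, a variable is never fixed above its own bound. Hence every pinned variable receives exactly its pin.

Next, when a variable is fixed to $a$, every right side of (7) involving it is at least $a$. This is clear if $s(i,k)\ge1$. If $s(i,k)=0$, the variable is pinned, so $a\equiv k\pmod 2$ by (8), and the right side equals $a$.

Consequently values are fixed in nondecreasing order, and so $\varphi$ and $\psi$ are nondecreasing.

Now consider any inequality in (7), and let $a$ be the value of the variable on its right. If the variable on its left was fixed later, step 3 enforced the inequality. If it was fixed earlier, its value is at most $a$, which is at most the right side. So the test succeeds.

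### Running time

We use a segment tree with lazy propagation on an array of pairs $(D_k,B_k)$. It supports the following operations on any interval of indices:

- the update $D_k\leftarrow D_k+\gamma$;
- the update $B_k\leftarrow\min(B_k,D_k+\gamma)$;
- a query for the minimum of either coordinate.

Both updates are $(\min,+)$-linear maps of the pair. They therefore compose in constant time and commute with coordinatewise minima. Each operation takes $O(\log n)$ time.

As the rows are fixed from left to right, keep $D_k=-d(i,k)$ for the current row $i$, and let $B_k$ be the bound on $\psi(k)$. We have $d(0,k)=k$ and
$$d(i,k)-d(i-1,k)=\begin{cases}+1,&k<\pi(i),\\-1,&k\ge\pi(i).\end{cases}$$
So advancing a row takes two updates. Since $d(i,k)\equiv i+k\pmod 2$, the second inequality of (7) can be written as
$$\psi(k)\le\lfloor\varphi(i)+h+1\rfloor_i-d(i,k).$$
Thus step 3 is a single update on the interval (2). A second tree handles the fixing of columns, using $d_\pi(i,k)=d_{\pi^{-1}}(k,i)$. Step 1 is a suffix query in each tree. The sweep takes $O(n\log n)$ time.

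For any weights $w(k)$, the same row-by-row pass computes the maximum of $d(i,k)+w(k)$ over the recs of each row in $O(n\log n)$ total time. With $w=0$, applied to $\pi$ and $\pi^{-1}$, this gives $h$ and the tight rows and columns. With $w=\varepsilon+\psi$ and $w=\varepsilon-\psi$, it gives the largest cost in each row, which performs the final test.

To construct the schedule, follow Section 3, starting from an OPT-balanced marking. In each round, the last two maxima identify the critical edges. They also show whether a critical edge $i$ has a witness with $\psi(k)\ge\varphi(i)$, and whether it has one with $\psi(k)\le\varphi(i)$. A repair at $i$ can enable new repairs only at $i\pm1$, so a work list performs all repairs in $O(n)$ time. Each round thus takes $O(n\log n)$ time. ∎

**Remark.** Theorem 1 also solves the coloured problem on paths, in which tokens of the same colour are interchangeable. Swaps between equal colours can be omitted, so it is optimal to assign destinations in order within each colour.

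## 7. Cycles: proof of Theorem 2

A *lift* of a permutation $\pi$ of $C_n$ is an affine permutation $f$ with $f(j)\equiv\pi(j)\pmod n$. Lifts correspond to Jerrum's displacement vectors [8]. Schedules on $C_n$ are the same as periodic schedules on $\mathbb Z$, so
$$\mathrm{rt}(C_n,\pi)=\min\{T(f):f\text{ a lift of }\pi\}.$$
Assume $\pi$ is not the identity. We run the two procedures below and return the shortest schedule found. In each case, Section 3 turns the marking into a schedule in polynomial time.

### The exact algorithm for $\mathrm{OPT}<n/2$

In this case an optimal lift has $|f(j)-j|<n/2$ for all $j$. There is at most one such lift. If it exists, try each $h<n/2$ and each degree $0\le m\le n$ with $m\equiv n\pmod2$.

By (6), after adding an even constant, it suffices to look for a marking whose $2n$ values on $\{1,\dots,n\}$ lie in $[0,n+2h+1]$. Up to translation there are $O(n^2)$ constraints, namely (7) and monotonicity. Each bounds one variable by a nondecreasing function of another.

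Start every variable at $n+2h+1$. While some constraint is violated, lower its left variable to its bound. The current values always dominate every solution in the range. So after $O(n^2)$ decreases, either we have a solution, or some value is negative and there is none.

### The additive approximation

By [10], $\mathrm{OPT}\le n-1$. So an optimal lift is *short*, meaning that $|f(j)-j|<n$ for all $j$.

An OPT-balanced marking for this lift is also $(\mathrm{OPT}+1)$-balanced, and with respect to $\mathrm{OPT}+1$ no rec is tight. If its degree is $m\ge2$, Lemma 5 with $C=m\mathbb Z$ gives an $(\mathrm{OPT}+1)$-balanced marking of degree $m-2$. Repeating this, we reach degree $0$ or $1$.

In degree $0$, both functions are constant. In degree $1$, each has the form $x\mapsto\lfloor(x-\alpha)/n\rfloor$. We may assume $\psi(0)\in\{0,1\}$. There is a rec $(i,i)$, so $h$-balance implies $|\varphi(0)-\psi(0)|\le h$. Thus for each $h\le n$ there are only $O(n^3)$ markings to try.

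We take the least $h$ for which one of these markings is $h$-balanced for some short lift. This $h$ is at most $\mathrm{OPT}+1$. The next lemma completes the proof. It uses the uncrossing and rounding method developed for ring loading [12, 14].

**Lemma 6.** Given $\pi$, $h$ and a marking, one can find in polynomial time a short lift for which the marking is $h$-balanced, or determine that none exists.

*Proof.* A short lift fixes every fixed point of $\pi$. For every other $j\in\mathbb Z$, choose $\ell_j\in\{1,\dots,n-1\}$ with $j+\ell_j\equiv\pi(j)\pmod n$. The sums below range over these $j$. The short lifts are given by
$$f(j)=j+\ell_j-n(1-x_j),$$
where $x$ is a periodic $0/1$ vector whose sum over a period is the integer $r=\sum_{1\le j\le n}(1-\ell_j/n)$.

Put
$$b(i,k)=\max\left\{0,\left\lfloor\frac{h+1-|i-k|-|\varphi(i)-\psi(k)|-\varepsilon(k)}2\right\rfloor\right\}.$$
By (1), balance means that $\min\{p(i,k),q(i,k)\}\le b(i,k)$ for all $i,k$. The minimum is $p$ when $i\le k$, and $q$ when $k\le i$. So the conditions are
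$$\sum_{j\le i,\ j+\ell_j>k}x_j\le b(i,k)\quad(i\le k),\qquad\sum_{j>i,\ j+\ell_j-n\le k}(1-x_j)\le b(i,k)\quad(k\le i).\tag{9}$$
Up to translation, only $O(n^2)$ of these sums are nonempty.

Relax to $0\le x_j\le1$, keeping the sum over a period equal to $r$. If this linear program is infeasible, there is no suitable lift. Otherwise take a solution minimizing $\sum_{1\le j\le n}\ell_jx_j$.

Suppose $x_j$ and $x_{j'}$ are both fractional, with $j<j'$ and $j+\ell_j>j'+\ell_{j'}$. Decrease $x_j$ and increase $x_{j'}$ by the same small amount, periodically. A sum of the first kind in (9) that contains a translate of $j'$ also contains the corresponding translate of $j$. For sums of the second kind, the reverse holds. So the solution stays feasible. Its objective decreases because $\ell_j>\ell_{j'}$, a contradiction.

Hence $j+\ell_j$ is nondecreasing along the fractional indices. It follows that the fractional indices in any one sum of (9) are exactly the fractional indices in some interval of $\mathbb Z$.

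Set $x_j=0$ at fixed points, and choose partial sums $S$ with $S(j)-S(j-1)=x_j$. Define
$$x'_j=\lfloor S(j)\rfloor-\lfloor S(j-1)\rfloor.$$
This is a periodic $0/1$ vector with sum $r$ over a period. It agrees with $x$ at integral entries. Its sum over any interval differs from that of $x$ by less than one. So each left side of (9) increases by less than one and becomes an integer. Since $b(i,k)$ is an integer, $x'$ satisfies (9). ∎

## 8. The Li–Lu–Yang conjecture: proof of Theorem 3

### Rotations

The identity is trivial. Up to reflection, every other rotation to be considered is by $r$ steps, where $2\le r\le n/2$. As in [7], choose $r$ pairwise nonadjacent tokens and move each of them one step backwards in each of $n-r$ rounds. They reach their destinations.

On $\mathbb Z$, the remaining tokens keep their order, and finally occupy their initial set of positions shifted by $r$. So their displacements are all less than $r$, all equal to $r$, or all greater than $r$. The total displacement is zero, so they all equal $r$. Thus $n-r\le n-2$ rounds suffice.

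### Choosing a lift

Now assume $\pi$ is not a rotation. Write $\delta(j)=f(j)-j$, and take a lift minimizing $\sum_{j=1}^n\delta(j)^2$. Then $\max\delta-\min\delta\le n$. Otherwise, subtracting $n$ from a largest displacement and adding $n$ to a smallest would reduce the sum (compare [7, 8]).

Let $\theta=\max\delta$. Partition the vertices of the cycle into
$$R=\{\delta=\theta\},\qquad L=\{\delta=\theta-n\},\qquad X=\{\theta-n<\delta<\theta\}.$$
The permutation $\sigma(j)=\pi(j)-\theta\pmod n$ fixes $R\cup L$ pointwise and has no fixed point in $X$. Since $\pi$ is not a rotation, $|X|\ge2$.

If $L\ne\emptyset$, reflection exchanges the roles of $R$ and $L$. So we may assume $|R|\ge|L|$. We may also redistribute the vertices of $R\cup L$ between $R$ and $L$, keeping the two sizes. This gives another lift with the same $\theta$, $X$ and $\sigma$.

Choose a vertex $\alpha\in R$ as follows.

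- **Special case: $|X|=2$ and $L\ne\emptyset$.** Here $|R|+|L|=n-2\ge3$. So $|R|\ge2$, and $R\cup L$ contains two adjacent vertices $\lambda,\lambda+1$. Redistribute so that $\lambda\in L$ and $\lambda+1\in R$. Take $\alpha\in R\setminus\{\lambda+1\}$.
- **Otherwise,** take any $\alpha\in R$.

### Describing the recs

Fix a rec $(i,k)$, and put $I=(k-\theta,\,i]$ and $J=(i,\,k-\theta+n]$. Since $\theta-n\le\delta\le\theta$, an index $j$ is counted by $p(i,k)$ exactly when
$$k-\theta<f(j)-\theta\le j\le i,$$
and by $q(i,k)$ exactly when
$$i<j\le f(j)-\theta+n\le k-\theta+n.$$
In particular $I$ and $J$ are nonempty. They partition the cycle into two arcs.

Call a vertex of $I\cup J$ a *miss* if it is counted by neither $p$ nor $q$. Then $d(i,k)$ equals $n$ minus the number of misses. The two displayed conditions show the following.

- Every vertex of $L\cap I$ or $R\cap J$ is a miss.
- A vertex of $X\cap I$ is a miss unless $\sigma$ maps it to an earlier vertex of $X\cap I$.
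- A vertex of $X\cap J$ is a miss unless $\sigma$ maps it to a later vertex of $X\cap J$.

So each of the two arcs that meets $X$ contains a miss belonging to $X$.

### The marking

Let $\gamma\in\{0,1\}$ be a constant, to be chosen below. For even $n$, set $\varphi=\psi=\gamma$. For odd $n$, set
$$\varphi(i)=\gamma+\left\lfloor\frac{i-\alpha}n\right\rfloor,\qquad\psi(k)=\gamma+\left\lfloor\frac{k-\theta+n-\alpha}n\right\rfloor.$$
In both cases $|\varphi(i)-\psi(k)|\le[\alpha\in J]$, and $\alpha$ is a miss if it lies in $J$. Let $z\ge1$ be the number of misses other than $\alpha$. Then
$$d(i,k)+|\varphi(i)-\psi(k)|\le n-z\le n-1.$$

Call the rec *bad* if the left side equals $n-1$. This does not depend on $\gamma$. Every rec that is not bad has cost at most $n-1$. A bad rec has cost $n-1+\varepsilon(k)$.

Changing $\gamma$ flips every $\varepsilon(k)$. So it suffices to show that **all bad recs have the same value of $\varepsilon(k)$**. We can then make this value zero and apply Theorem 4 with $h=n-2$.

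Two bad recs with the same $k$ modulo $n$ clearly have the same value. By (3), so do two bad recs with the same $i$ modulo $n$.

A bad rec has $z=1$. Therefore $L\subseteq J$, $R\setminus\{\alpha\}\subseteq I$, and $X$ lies entirely in one of the two arcs.

In the special case, this gives $\lambda\in J$ and $\lambda+1\in I$. So every bad rec has $k\equiv\lambda+\theta\pmod n$, and we are done.

Otherwise, consider the two possible types of bad rec.

1. **$X\subseteq I$.** Then $J$ is $L$ or $L\cup\{\alpha\}$, and $L\ne\emptyset$ because $q(i,k)>0$. Every vertex of $X$ except the first in $I$ is mapped by $\sigma$ to an earlier one. By injectivity, $\sigma$ maps each vertex of $X$ to its cyclic predecessor in $X$.
2. **$X\subseteq J$.** Then $I$ is $R$ or $R\setminus\{\alpha\}$. In the same way, $\sigma$ maps each vertex of $X$ to its cyclic successor in $X$.

If both types occurred, we would have $|X|=2$ and $L\ne\emptyset$, which is the special case. So all bad recs have the same type.

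The arcs $I$ of any two bad recs are therefore equal, or differ by the single vertex $\alpha$. Such arcs share their left end or their right end. So the two recs have the same $k$ or the same $i$ modulo $n$, and hence the same value of $\varepsilon(k)$. ∎

## References

1. O. Aichholzer, E. D. Demaine, M. Korman, A. Lubiw, J. Lynch, Z. Masárová, M. Rudoy, V. Vassilevska Williams, N. Wein. Hardness of token swapping on trees. *ESA 2022*; arXiv:2103.06707.
2. N. Alon, F. R. K. Chung, R. L. Graham. Routing permutations on graphs via matchings. *SIAM J. Discrete Math.* 7 (1994), 513–530.
3. I. Bansal, O. Günlük, R. Shapley. Parallel token swapping for qubit routing. *Discrete Appl. Math.* 377 (2025), 480–497; arXiv:2411.18581.
4. J. Baumann, I. Rutter. Minimizing the height of simple tangles. *J. Graph Algorithms Appl.* 30(1) (2026), 151–175.
5. S. Bereg, A. E. Holroyd, L. Nachmanson, S. Pupyrev. Drawing permutations with few corners. *Graph Drawing 2013*; arXiv:1306.4048.
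6. O. Firman, P. Kindermann, B. Klemz, A. Ravsky, A. Wolff, J. Zink. Deciding the feasibility and minimizing the height of tangles. *J. Graph Algorithms Appl.* 29(1); arXiv:2312.16213.
7. J. He, L. A. Valentin, X. Yin, G. Yu. Extremal permutations in routing cycles. *Electron. J. Combin.* 23(3) (2016), P3.47.
8. M. R. Jerrum. The complexity of finding minimum-length generator sequences. *Theoret. Comput. Sci.* 36 (1985), 265–289.
9. J. Kawahara, T. Saitoh, R. Yoshinaka. The time complexity of permutation routing via matching, token swapping and a variant. *J. Graph Algorithms Appl.* 23(1) (2019), 29–70.
10. W.-T. Li, L. Lu, Y. Yang. Routing numbers of cycles, complete bipartite graphs, and hypercubes. *SIAM J. Discrete Math.* 24 (2010), 1482–1494.
11. K. Sado, Y. Igarashi. A function for evaluating the computing time of a bubbling system. *Theoret. Comput. Sci.* 54 (1987), 315–324.
12. A. Schrijver, P. Seymour, P. Winkler. The ring loading problem. *SIAM J. Discrete Math.* 11 (1998), 1–14.
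13. D. C. Wang. Novel routing schemes for IC layout, part I: two-layer channel routing. *DAC 1991*.
14. G. Wilfong, P. Winkler. Ring routing and wavelength translation. *SODA 1998*.
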